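# Zero–one laws for edge probabilities decaying with distance: all dimensions and rational exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved the first-order zero–one law for the random graph on $\{1,\dots,n\}$ with edge probabilities $|i-j|^{-\alpha}$, where $\alpha\in(0,1)$ is irrational. We prove that in every dimension $d$, for edge probabilities of order $|x-y|^{-\alpha d}$ with $0<\alpha<1$, the law holds if and only if $\alpha$ is irrational. For $\alpha=a/b$ in lowest terms, an extra factor $\log^\beta|x-y|$ restores the law when $\beta>1/b$, while for $\beta<1/b$ even convergence fails. The almost sure theory depends only on $\alpha$. These results follow from two theorems on independent edges that assume no geometry.

## 1. Introduction

All sentences are first-order sentences about graphs. A sequence of random graphs satisfies the *zero–one law* if the probability of every sentence tends to $0$ or $1$.

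### Previous results

Shelah and Spencer [12] proved the zero–one law for $G(n,n^{-\alpha})$ with $\alpha\in(0,1)$ irrational. For rational $\alpha$ even convergence fails [12, 13]. Łuczak and Spencer [8] studied $G(n,p)$ near rational exponents.

Now join $i,j\in\{1,\dots,n\}$ independently with probability $p_{|i-j|}$. Łuczak and Shelah [7] proved the zero–one law when $\prod_{i\le n}(1-p_i)=n^{-o(1)}$, which covers decay $i^{-\alpha}$ with $\alpha>1$. Doron and Shelah [5] studied when the law survives decreasing the $p_i$ or inserting zeros. For $\alpha<1$, the best result I know is the main theorem of Shelah [10, 11]:

> If $\alpha\in(0,1)$ is irrational, $p_i=i^{-\alpha}$ for $i>1$, and $p_1=p_2$, then the zero–one law holds.

Part I [10] also announces work on monotone sequences and on the model $p_{ij}=n^{-\alpha}+2^{-|i-j|}$. I know of no published version of either. Recent laws in higher dimensions concern nearest-neighbour percolation [9] and random geometric graphs [6], rather than polynomial decay.

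### New results

Throughout, $0<\alpha<1$. If $\alpha$ is rational, we write $\alpha=a/b$ in lowest terms.

**Theorem 1.** Let $d\ge1$, and let $p:\mathbb Z^d\setminus\{0\}\to(0,1)$ satisfy $p(x)=p(-x)$. Join $x,y\in\{1,\dots,L\}^d$ independently with probability $p(x-y)$, and put $n=L^d$.

1. If $\alpha$ is irrational and $p(x)=|x|^{-\alpha d+o(1)}$, the zero–one law holds. Moreover, the probability of each sentence is eventually within $\exp(-n^\varepsilon)$ of its limit, for some $\varepsilon>0$.
2. If $\alpha=a/b$ and $p(x)\asymp |x|^{-\alpha d}\log^\beta(2+|x|)$ with $\beta>1/b$, the zero–one law holds.
3. If $\alpha=a/b$ and $p(x)\asymp |x|^{-\alpha d}\log^\beta(2+|x|)$ with $\beta<1/b$, the probability of some sentence has lower limit $0$ and upper limit $1$.

In cases 1 and 2, the almost sure theory depends only on $\alpha$.

Shelah's theorem is an instance of case 1 with $d=1$. Case 3 with $\beta=0$ shows that his irrationality hypothesis is necessary. We do not treat $\beta=1/b$, exponents $\alpha\ge1$, or the expansion by a successor relation.

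For the general theorems, let $n$ run through an infinite set of integers. Let $G_n$ have a vertex set $V$ of size $n$ and independent edges with probabilities $p_{xy}$, which may depend on $n$. Put $p_{xx}=0$ and $q=\min_{x\ne y}p_{xy}$. Consider these conditions, for large $n$.

- **(H1)** There is $c>0$ with all $p_{xy}\le 1-c$, and $\max_x\sum_y p_{xy}^{\sigma}=O(1)$ for each $\sigma>1/\alpha$.
- **(H2)** For each $h$ there is $c_h>0$ such that $V$ contains at least $c_hn$ disjoint $h$-sets inside which every pair has probability at least $c_h$.

**Theorem 2.** For each $\alpha$ there is a complete theory $T_\alpha$ such that the following holds under (H1) and (H2).

1. If $\alpha$ is irrational and $q\ge n^{-\alpha-o(1)}$, each sentence of $T_\alpha$ fails with probability at most $\exp(-n^{\varepsilon})$, for some $\varepsilon>0$ and all large $n$.
2. If $\alpha=a/b$ and $n^aq^b/\log n\to\infty$, each sentence of $T_\alpha$ fails with probability $n^{-\omega(1)}$.

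**Theorem 3.** Let $\alpha=a/b$. Assume (H1) and $q\ge n^{-\alpha}(\log n)^{-O(1)}$. Assume that for some $\beta\in[0,1/b)$,
$$\max_x\sum_y p_{xy}^\sigma=O\big(n^{1-\alpha\sigma}(\log n)^{\beta\sigma}\big)\qquad\text{for each }\sigma\in(0,1/\alpha).\tag{H3}$$
Assume that consecutive sizes $n<n'$ eventually satisfy $n'\le2^n$. Then there is a sentence, depending only on $\alpha$, whose probability has lower limit $0$ and upper limit $1$.

Theorem 2(1) also applies to $p_{ij}=n^{-\alpha}+2^{-|i-j|}$. So that model has the same almost sure theory as Shelah's, as announced in [10].

*Deduction of Theorem 1.* Condition (H1) holds because $p(x)\to0$ and $\sum_xp(x)^\sigma<\infty$ for $\alpha\sigma>1$. For (H2), cut lattice lines into runs of $h$ points. In case 1 we have $q\ge n^{-\alpha-o(1)}$. In cases 2 and 3 we have $q\asymp n^{-\alpha}(\log n)^\beta$, and summing over the box gives the bound in (H3) with exponent $\max(\beta,0)$. Apply Theorems 2 and 3. ∎

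### Method and standard tools

Extension axioms with control of closures come from [12, 2]. From [10, 11] we take the ideas of partitioning an extension into cells, reducing formulas to closures, and proving a compactness lemma for closures. No result of those papers is assumed. Obtaining nonconvergence by coding relations on small sets follows [12, 13].

Two ingredients remove the geometry. Packing spanning trees replaces Shelah's one-dimensional summations (Lemma 10). A planting argument then gives the copies needed for both general theorems (Proposition 11).

We use Harris's inequality and the following standard results.

- **Trees and forests** (Tutte, Nash-Williams; see [4]). A finite multigraph has $f$ edge-disjoint spanning trees if every vertex partition into $j$ parts has at least $f(j-1)$ crossing edges. Its edges can be partitioned into $f$ forests if every $j\ge1$ vertices span at most $f(j-1)$ edges.
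- **Sunflowers** (Erdős–Rado [15]). Among more than $k!(r-1)^k$ distinct $k$-sets, some $r$ have all their pairwise intersections equal.
- **BK inequality** [3]. For independent edges, the probability that given increasing events occur on pairwise disjoint sets of edges is at most the product of their probabilities.
- **Talagrand's inequality** [1, §7.7]. Let $\nu$ be a function of independent variables that changes by at most $1$ when one variable changes. Suppose that $\nu\ge j$ can always be certified by at most $Dj$ variables. Then $\Pr(\nu\le j-u)\Pr(\nu\ge j)\le e^{-u^2/(4Dj)}$.

## 2. Rigid sets and the axioms

Multigraphs have no loops. Identifying vertices deletes loops and keeps multiple edges. For a vertex partition $\mathcal P$, let $e(\mathcal P)$ count the edges between different parts. A multigraph with finitely many vertices is **strong** if
$$\alpha\, e(\mathcal P)>|\mathcal P|-1\qquad\text{whenever }|\mathcal P|\ge2 .$$
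A nonempty finite vertex set is strong if it induces a strong multigraph. Adding edges and identifying vertices preserve strength.

**Lemma 4.**

(a) If $U$ is strong in $H$, and identifying $U$ to a point makes $H$ strong, then $H$ is strong. In particular, the union of two intersecting strong sets is strong.

(b) A finite multigraph with $j\ge1$ vertices and more than $(j-1)/\alpha$ edges contains a strong set of size at least $2$.

*Proof.* (a) Let $j$ parts of a nontrivial partition $\mathcal P$ meet $U$. Restrict $\mathcal P$ to $U$, and separately merge these $j$ parts to get a partition of the quotient. The two sets of crossing edges are disjoint, and all of them cross $\mathcal P$. So $\alpha e(\mathcal P)\ge(j-1)+(|\mathcal P|-j)$. The inequality is strict because one of the two partitions is nontrivial.

(b) Take a minimal nonempty $U$ spanning more than $(|U|-1)/\alpha$ edges. Then $|U|\ge2$. For a nontrivial partition $\mathcal P$ of $U$, minimality gives $\alpha e(\mathcal P)>|U|-1-\sum_{P\in\mathcal P}(|P|-1)=|\mathcal P|-1$. ∎

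Let $G$ be a possibly infinite graph and $A\subseteq V(G)$. Form $G/A$ by identifying $A$ to one vertex $o$; if $A=\emptyset$, add $o$ as an isolated vertex. A finite set $X$ disjoint from $A$ is **rigid over $A$** if $X\cup\{o\}$ is strong in $G/A$. Equivalently:

> $(*)$ For any $j\ge1$ disjoint nonempty sets $X_1,\dots,X_j\subseteq X$, more than $j/\alpha$ edges of $G[A\cup X]$ have exactly one end in $X_i$ for some $i$.

If $X$ is rigid over $A$, then the following hold.

- **(R1)** For $A'\supseteq A$, the set $X\setminus A'$ is rigid over $A'$.
- **(R2)** If $X'$ is rigid over $A\cup X$ or over $A$, then $X\cup X'$ is rigid over $A$.
- **(R3)** If $X'\subseteq X$ has no neighbour in $X\setminus X'$, then $X'$ is rigid over any subset of $A$ containing all its neighbours in $A$.
- **(R4)** If $|X|\le k$, we can delete edges between $X$ and $A$ so that each vertex of $X$ retains at most $\lfloor k/\alpha\rfloor+1$ of them, any one prescribed edge is kept, and $X$ stays rigid.

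Here (R1) follows by identification, (R2) from Lemma 4(a), and (R3) from $(*)$. For (R4), trim each vertex exceeding the bound down to the bound. If a trimmed vertex lies in some $X_i$, it alone supplies the edges required by $(*)$. Otherwise no counted edge was deleted.

Define
$$\operatorname{cl}_k(A)=A\cup\bigcup\{X: X\text{ is rigid over }A,\ |X|\le k\},\qquad \operatorname{cl}(A)=\bigcup_k\operatorname{cl}_k(A).$$
These operators are monotone by (R1), and $\operatorname{cl}(\emptyset)=\emptyset$. For a finite tuple $\bar x$, the set $\operatorname{cl}_k(\bar x)$ is uniformly definable from $\bar x$.

No nonempty set is rigid over $\operatorname{cl}(A)$. Indeed, by (R4) it would be rigid over a finite subset of $\operatorname{cl}(A)$, and then (R1) and (R2) would put it inside $\operatorname{cl}(A)$.

An **extension** $(A,B)$ is a finite graph $B$ with an independent set $A\subsetneq V(B)$. Write $Y=V(B)\setminus A$. Given a partition of $Y$ into **cells** and a set $I$ of cells, let $e(I)$ count the edges that join two different cells of $I$ or join a cell of $I$ to $A$. The extension is **safe** if some partition satisfies
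$$\alpha\,e(I)\le|I|\qquad\text{for every set }I\text{ of cells}.\tag{1}$$

Suppose $A$ is identified with a set of vertices of $G$. A **copy** of $B$ over $A$ is an injection $V(B)\to V(G)$ that fixes $A$ and maps edges to edges. We identify $Y$ with its image. The copy is **$k$-clean** if:

- **(C1)** every edge of $G[A\cup Y]$ that meets $Y$ is an edge of $B$;
- **(C2)** no set of size at most $k$ that is rigid over $A\cup Y$ has a neighbour in $Y$.

For each safe $(A,B)$ and each $k$, the corresponding **extension axiom** says that there is a $k$-clean copy of $B$ over every injective placement of $A$. This is a first-order sentence. Let $T_\alpha$ be the theory generated by the extension axioms and all sentences true in every finite graph.

**Lemma 5.** For a $k$-clean copy of a safe extension, $\operatorname{cl}_k(A\cup Y)$ is the disjoint union of $\operatorname{cl}_k(A)$ and $Y$. No edge joins $Y$ to $\operatorname{cl}_k(A)\setminus A$.

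*Proof.* A set of size at most $k$ rigid over $A\cup Y$ is rigid over $A$, by (C2) and (R3).

Conversely, let $X$ be rigid over $A$ with $|X|\le k$. By (R1) and (C2), $X\setminus Y$ has no neighbour in $Y$. So $X\cap Y$ is rigid over $A$ by (R3). If it were nonempty, its partition by cells would violate $(*)$, because of (C1) and (1). ∎

## 3. Completeness

The next lemma shows that adding one vertex to a closed set produces only finitely many cells, although the cells themselves may be infinite.

**Lemma 6.** Let $C$ be a vertex set in a graph $M$, with no nonempty set rigid over it. Let $y\notin C$ and $D=\operatorname{cl}_k(C\cup\{y\})\setminus C$. Then $D$ has a partition into finitely many cells satisfying (1), with $C$ in place of $A$.

*Proof.* Call two vertices of $M[C\cup D]/C$ equivalent if they lie in a common finite strong set. By Lemma 4(a), this is an equivalence relation, and every finite subset of a class lies in a strong subset of that class. By hypothesis, $\{o\}$ is a class.

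For a finite nonempty set $\mathcal S$ of classes, put
$$w(\mathcal S)=|\mathcal S|-1-\alpha\cdot\#\{\text{edges between different classes of }\mathcal S\}.$$
We claim that $w(\mathcal S)\ge0$. Otherwise, Lemma 4(b) gives finitely many edges forming a strong multigraph on at least two classes. In each of these classes choose a strong set containing the ends of those edges. Repeated use of Lemma 4(a) shows that the union of the chosen sets is strong. This contradicts the classes being different.

Start with $\mathcal S$ consisting of the classes of $o$ and $y$, so that $w(\mathcal S)\le1$. If some class is missing from $\mathcal S$, there is a set $X$ rigid over $C\cup\{y\}$, with $|X|\le k$, that meets $j\ge1$ missing classes. Add these classes to $\mathcal S$. Applying $(*)$ to their intersections with $X$ shows that more than $j/\alpha$ new edges are counted. So $w$ decreases by at least
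$$\min_{1\le j\le k}\big(\alpha(\lfloor j/\alpha\rfloor+1)-j\big)>0 .$$
Since $w\ge0$, the process stops, and there are finitely many classes. Take the classes other than $\{o\}$ as cells. Then (1) is the inequality $w(I\cup\{\{o\}\})\ge0$. ∎

**Proposition 7.** Any two models of $T_\alpha$ are elementarily equivalent.

*Proof.* We may take the models $M,M'$ to be $\omega$-saturated. Let $\mathcal K_k(\bar x)$ be the graph induced on $\operatorname{cl}_k(\bar x)$, with the entries of $\bar x$ as constants; we allow the empty structure. Call a formula *local* if it says that some $\mathcal K_k(\bar x)$ satisfies a given sentence.

If $j\le k$ and $\bar x_0$ is a subtuple of $\bar x$, then $\operatorname{cl}_j(\bar x_0)$ is the same whether computed in $\mathcal K_k(\bar x)$ or in the whole graph. In particular, local formulas are closed under Boolean operations.

Write $\bar x\approx\bar x'$ if the tuples $\bar x$ in $M$ and $\bar x'$ in $M'$ satisfy the same local formulas. The empty tuples are related, and related tuples define a partial isomorphism. We show that $\approx$ has the back-and-forth property.

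Let $\bar x\approx\bar x'$ and $y\in M$. By symmetry and saturation, it suffices to take one sentence $\lambda$ true in some $\mathcal K_k(\bar xy)$ and find $y'$ with $\mathcal K_k(\bar x'y')\models\lambda$.

*Case 1: $y\in\operatorname{cl}_j(\bar x)$ for some $j$.* By (R1) and (R2), every $y\in\operatorname{cl}_j(\bar x)$ satisfies $\operatorname{cl}_k(\bar xy)\subseteq\operatorname{cl}_{j+k}(\bar x)$. So the existence of such a $y$ with $\mathcal K_k(\bar xy)\models\lambda$ is a local property of $\bar x$. It passes to $\bar x'$.

*Case 2: $y\notin C:=\operatorname{cl}(\bar x)$.* Take $D$ and its cells from Lemma 6. Let $F$ be the finite set of edges joining different cells or joining $D$ to $C$.

By Case 1 we may lengthen $\bar x$ and $\bar x'$, keeping them related, so that the set $A$ of entries of $\bar x$ contains all ends of $F$ in $C$. This does not change $C$ or $D$. The required property is still expressed by a sentence about $\mathcal K_k(\bar xy)$; let $r$ be its quantifier rank.

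We claim that
$$\operatorname{cl}_k(A\cup\{y\})=\operatorname{cl}_k(A)\sqcup D,\quad\text{with no edge between }D\text{ and }\operatorname{cl}_k(A)\setminus A.\tag{2}$$
The assertion about edges follows from the choice of $A$. If $X$ is rigid over $A\cup\{y\}$ and $|X|\le k$, then $X\setminus C\subseteq D$ by (R1), and so $X\cap C$ is rigid over $A$ by (R3). Conversely, a set of size at most $k$ rigid over $C\cup\{y\}$ lies in $D$, and so is rigid over $A\cup\{y\}$ by (R3). This proves (2). It also shows that $E=M[A\cup D]$ equals $\operatorname{cl}_k(A\cup\{y\})$ computed within $E$.

By (2), $D$ is definable. The cells are also definable with parameters. To see this, let $Z$ consist of $y$ and the ends of $F$ in $D$. Strong multigraphs are connected, so every vertex of $D$ has a path of length at most $k$ in $E$ to $A\cup\{y\}$. It therefore has a path of length at most $k$ to $Z$ in $M[D]-F$. Each cell is thus the $k$-neighbourhood in $M[D]-F$ of its finitely many members of $Z$.

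Since $M$ satisfies all sentences true in every finite graph, any sentence true in a structure definable in $M$ has a finite model. Apply this to $(E,\bar x,y)$ with predicates for the cells. We obtain a finite structure $(E^*,\bar x^*,y^*)$ such that:

- it agrees with $(E,\bar x,y)$ on all sentences of rank at most $r$;
- it equals $\operatorname{cl}_k(\bar x^*y^*)$;
- the complement of $\bar x^*$ is partitioned into cells, with the same numbers of edges between cells, and from each cell to the tuple, as in $E$.

Ignoring edges inside $\bar x^*$, this is a safe extension of $\bar x^*$. Take a $k$-clean copy of it over $\bar x'$ in $M'$, and let $y'$ be the image of $y^*$.

By Lemma 5 and the second property, $\mathcal K_k(\bar x'y')$ consists of $\mathcal K_k(\bar x')$ and $E^*$, glued along $\bar x'$ with no further edges. By (2), $\mathcal K_k(\bar xy)$ is built in the same way from $\mathcal K_k(\bar x)$ and $E$. Duplicator wins the $r$-round Ehrenfeucht–Fraïssé game on the glued structures by playing her winning strategies on the two pieces separately. So $y'$ is as required. ∎

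By compactness, for every sentence $\varphi$ there are finitely many extension axioms that imply $\varphi$ in all finite graphs, or imply $\neg\varphi$ in all finite graphs. For Theorem 2 it remains to bound the failure probability of each extension axiom. This will also show that $T_\alpha$ is consistent.

## 4. Fans

In this section $\alpha=a/b$. Fans are needed only for Theorem 3.

The **fan** is the following graph with $b$ edges. Its **body** is a path $u_1\dots u_a$. It has $b-a+1\ge2$ further vertices, the **roots**, each joined to the body by one edge, called a **spoke**.

To place the spokes, assign to $u_i$ the interval $J_i=[(i-1)/\alpha,\,i/\alpha]$. The points $i/\alpha$ with $0<i<a$ are not integers, and they lie in different unit intervals $[j-1,j]$. Assign the unit interval containing $i/\alpha$ to the edge $u_iu_{i+1}$. Each remaining unit interval of $[0,b]$ lies in one $J_i$ and gives a spoke at $u_i$.

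We list the roots as $(x,v,\bar c)$, where $x$ corresponds to $[0,1]$ and $v$ to $[b-1,b]$. The tuple $\bar c$ may be empty. The neighbour $u_1$ of $x$ is the **head**. A fan in a graph is an injective, not necessarily induced, copy of the fan.

**Lemma 8.** Let $U'$ be a nonempty subset of the body. At most $|U'|/\alpha$ edges of the fan have all their ends in $U'$ or among the roots. At least $|U'|/\alpha$ edges meet $U'$. Both bounds are strict unless $U'$ is the whole body.

*Proof.* The set $\bigcup_{u_i\in U'}J_i$ has length $|U'|/\alpha$. It contains the unit intervals of the first kind of edge and is covered by those of the second kind. If $U'$ is a proper subset, some path edge has exactly one end in $U'$, and its unit interval lies partly inside and partly outside this set. ∎

**Lemma 9.** Let $W$ contain the roots of a fan with body $U$.

(a) If $U$ meets $W$, then $U\setminus W$ is rigid over $W$.

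(b) Let $U$ and $X$ intersect, and let both be disjoint from $W$. Suppose $X$ is rigid over $W$, or is the body of a fan with a different set of roots in $W$. Then $U\cup X$ is rigid over $W$.

*Proof.* Let $H$ be the fan with its roots identified to $o$. A vertex set $P$ of $H$ with $2\le|P|\le a$ spans fewer than $(|P|-1)/\alpha$ edges. This follows from Lemma 8 if $o\in P$, and otherwise because $P$ spans a forest. So every nontrivial partition $\mathcal P$ with a nonsingleton part satisfies
$$\alpha e(\mathcal P)>a-\sum_{P\in\mathcal P}(|P|-1)=|\mathcal P|-1 .$$
Thus **identifying any two vertices of $H$ makes it strong**. This proves (a). For rigid $X$, part (b) follows from (a) applied to $W\cup X$, together with (R2).

Now let $X$ be the body of a second fan, giving $H'$ in $G/W$. If $X\ne U$, more than $|X\setminus U|/\alpha$ edges of $H'$ meet $X\setminus U$, by Lemma 8. If $X=U$, then $H'$ has a spoke that is not in $H$. In either case $H\cup H'$ has more than $|U\cup X|/\alpha$ edges.

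By Lemma 4(b), $H\cup H'$ contains a strong set $P$ of size at least $2$. This set spans an edge, so it contains two vertices of one of the fans, say $H$. By the bold statement and Lemma 4(a), $P\cup V(H)$ is strong. This set contains two vertices of $H'$, namely $o$ and a common body vertex. The same argument now shows that $V(H)\cup V(H')$ is strong. ∎

## 5. Finding clean copies

Assume (H1) throughout this section. For a set $F$ of pairs, put $p(F)=\prod_{e\in F}p_e$. We call $F$ *present* if all its pairs are edges of $G_n$.

A **$k$-witness over $W\subseteq V$** is a pair $(X,F)$ such that:

- $X\subseteq V\setminus W$ and $1\le|X|\le k$;
- $F$ consists of pairs inside $W\cup X$ that meet $X$, with at most $\lfloor k/\alpha\rfloor+1$ pairs from any vertex of $X$ to $W$;
- $X$ is rigid over $W$ in the graph with edge set $F$.

**Lemma 10.** For each $k$ there are $\eta\in(0,1)$ and $K_0$ such that, for all $W$,
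$$\sum_{k\text{-witnesses }(X,F)\text{ over }W}p(F)^{1-\eta}\le K_0|W|^{K_0}.$$

*Proof.* Identifying $W$ to $o$ turns a witness into one of finitely many strong multigraphs $H$. Choose a rational $f/g>1/\alpha$ such that $e(\mathcal P)\ge(f/g)(|\mathcal P|-1)$ for all partitions of all these multigraphs. Choose $\eta>0$ with $\sigma:=(1-\eta)f/g>1/\alpha$.

Repeat each edge of $H$ exactly $g$ times and apply the tree-packing theorem. This gives spanning trees $F_1,\dots,F_f$ of $H$, with each edge in at most $g$ of them. By the arithmetic–geometric mean inequality,
$$p(F)^{1-\eta}\le\prod_{i=1}^f p(F_i)^{\sigma/f}\le\frac1f\sum_{i=1}^fp(F_i)^\sigma .$$
Fix $H$ and the end in $W$ of each edge at $o$. There are $O(|W|^{O(1)})$ such choices. Sum $p(F_i)^\sigma$ over the positions of the other vertices, removing leaves other than $o$ one at a time. By (H1), each vertex contributes a bounded factor. ∎

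Fix $k$, with $k\ge a$ if $\alpha$ is rational. Call a pair **short** if $p_{xy}\ge n^{-\gamma}$, and **long** otherwise. Two vertices are **near** if they are equal or are joined by a chain of at most $4k+2$ short pairs. These notions are deterministic.

By (H1) with $\sigma=2/\alpha$, each vertex lies in $O(n^{2\gamma/\alpha})$ short pairs. Fix $\gamma>0$ so small that, for large $n$, each vertex is near at most $n^{1/4}$ vertices.

Consider the following data, which may depend on $n$.

- An extension $(A,B)$ with $A\subseteq V$ and cells $Y_1,\dots,Y_t$. It has at most $h$ vertices, where $h\le\log\log n$.
- For each cell $Y_j$, a list of $m\ge\sqrt n$ injections $Y_j\to V$, called **slots**. All $tm$ images are pairwise disjoint, and none contains a vertex near a vertex of $A$. In each slot, the edges of $B[Y_j]$ are all present with probability at least $\rho>0$.
- A set $\mathcal R$ of root tuples for fans, empty if $\alpha$ is irrational. Each tuple has one entry in a slot and its other entries in $A$. For each slot vertex $v$, the expected number of fans whose root tuple lies in $\mathcal R$ and contains $v$ is at most $\Lambda$.

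Put $\Phi=\min_{I\ne\emptyset}(\rho m)^{|I|}q^{e(I)}$, where $I$ ranges over sets of cells.

**Proposition 11.** There are constants $\delta\in(0,1/5)$ and $K\ge2$ such that the following holds for large $n$, uniformly in the data. Put $\theta=\exp(-K(h^K+h\Lambda))$, and let $N$ be an integer with
$$\max\{\log n,\theta^{-4}\}\le N\le\min\{n^\delta,2^{-h-6}\Phi\}.$$
Then, with probability at least $1-3e^{-\theta N/8}-n^{-N^\delta}$, there is a $k$-clean copy of $B$ over $A$ that places each cell in a slot and also satisfies:

- **(C3)** every fan whose root tuple lies in $\mathcal R$ and meets $Y$ has a body that meets $A\cup Y$.

*Proof.* A *candidate* is a choice of one slot for each cell. Two candidates *conflict* if a slot vertex of one is near a slot vertex of the other. We first find $N$ pairwise nonconflicting copies, and then show that one of them is clean.

**Step 1: many copies.** This step adapts the standard packing argument of [14, Chapter 3].

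By independent thinning, attach to each slot a Bernoulli$(\rho)$ variable that equals $1$ only if the required edges in the slot are present. Attach to each pair not inside a slot a Bernoulli$(q)$ variable that equals $1$ only if the pair is an edge. These variables are independent. Call a candidate *active* if the variables of its slots and of its other required edges all equal $1$. There are at most $h^2$ such variables.

Let $Z$ count the active candidates, and put $\mu=\mathbb EZ$. Let $Z_2$ count ordered conflicting pairs of active candidates, including equal pairs.

Pairs that share exactly the slots of a set $I\neq\emptyset$ of cells contribute at most $\mu^2/((\rho m)^{|I|}q^{e(I)})\le\mu^2/\Phi$ to $\mathbb EZ_2$. Candidates with no common slot are active independently, and each candidate conflicts with at most a fraction $hn^{1/4}/m\le hn^{-1/4}$ of all candidates. Since $2^{h+6}N\le\min\{\Phi,n^{1/4}\}$,
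$$\operatorname{Var}Z\le\frac{\mu^2}{64N},\qquad \mathbb EZ_2\le\frac{\mu^2}{32N}.$$
So with probability at least $1/2$, both $Z\ge\mu/2$ and $Z_2\le\mu^2/(8N)$.

Let $\nu$ be the largest number of pairwise nonconflicting active candidates. Turán's theorem gives $\nu\ge Z^2/Z_2$ when $Z>0$, so $\Pr(\nu\ge2N)\ge1/2$. Nonconflicting candidates use disjoint variables. Talagrand's inequality therefore applies with $D=h^2$ and gives
$$\Pr(\nu\le N)\le2e^{-N/(8h^2)}\le2e^{-\theta N/8}.\tag{3}$$

**Step 2: links and obstacles.** In Steps 2–4, fix any $N$ pairwise nonconflicting candidates, with vertex sets $Y^1,\dots,Y^N$ outside $A$. Put $W=A\cup Y^1\cup\dots\cup Y^N$. Call their required edges *planted*.

A **link at $i$** is either an unplanted edge from $Y^i$ to $W\setminus Y^i$, or a connected set of size at most $2k$ that is rigid over $W$ and has neighbours in both $Y^i$ and $W\setminus Y^i$.

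An **obstacle at $i$** is a present edge set of one of three kinds:

- a single unplanted pair inside $Y^i$, whose body we define to be empty;
- the set $F$ of a $k$-witness $(X,F)$ over $Y^i$, where the body $X$ is disjoint from $W$ and is connected by the pairs of $F$ inside it;
- the edges of a fan whose body is disjoint from $W$, and whose root tuple lies in $\mathcal R$ and meets $Y^i$.

Call $i$ *free* if there is no link or obstacle at $i$. The event that no index is free is increasing, and it does not depend on the planted pairs.

Suppose the planted edges are present and $i$ is free. We check that copy $i$ satisfies (C1)–(C3). No unplanted edge joins $Y^i$ to $W$, which gives (C1).

No set of size at most $k$ rigid over $W$ has a neighbour in $Y^i$. Otherwise one of its components would be a link or would give an obstacle, by (R3) and (R4). Consequently, a set $X$ disjoint from $A\cup Y^i$ has no neighbour in $Y^i$ whenever $|X|\le k$ and $X\setminus W$ is rigid over $W$. With (R1), this gives (C2).

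A fan violating (C3) is not an obstacle, so its body meets $W$. By Lemma 9(a) and the preceding paragraph, its body has no neighbour in $Y^i$. This is impossible, since the fan has a root there.

**Step 3: few indices have links.** Put $N_0=\lfloor\sqrt N\rfloor$, and suppose there are links at $N_0$ indices. Choose one at each, and let $X_i$ be its vertex set outside $W$, which is empty for a single edge.

Pad the $X_i$ to size $2k+1$ with distinct dummy elements and apply the sunflower lemma. This gives $r$ indices whose sets have a common pairwise intersection $Q$, where $r=\Omega(N^{1/(4k+2)})$ depends only on $N$ and $k$. Each vertex of $Q$ is within $2k+1$ short steps of at most one $Y^i$. Discard the at most $2k$ indices for which this happens.

For each remaining $i$, the link gives a path of length at most $2k+1$ from $Y^i$ to $W\setminus Y^i$, with interior in $X_i$. Stop it at its first vertex in $Q\cup(W\setminus Y^i)$. The resulting path must contain a long edge. By (R1) and (R4), we obtain one of the following:

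- a long edge inside $W\cup Q$ that meets $Y^i$;
- a present $2k$-witness over $W\cup Q$, with vertex set $X_i\setminus Q$, that contains a long pair.

These edge sets are pairwise disjoint, except that a single edge may arise for two indices. So at least $r/2-k$ of them are pairwise disjoint.

Fix $Q$, and take $\eta,K_0$ from Lemma 10 for $2k$. The sum of the probabilities of all possible edge sets of these two kinds is at most
$$|W\cup Q|^2n^{-\gamma}+K_0|W\cup Q|^{K_0}n^{-\gamma\eta}\le n^{-\gamma\eta/2},$$
provided $\delta$ is small, since $|W\cup Q|\le n^{2\delta}$. Disjoint edge sets are present independently. Summing over $Q$, and taking $\delta<1/(4k+2)$, we get
$$\Pr(\text{at least }N_0\text{ indices have links})\le(n+1)^{2k}n^{-(\gamma\eta/2)(r/2-k)}\le n^{-N^\delta}.\tag{4}$$

**Step 4: some index is free.** By Lemma 10, the expected number of obstacles at $i$ is at most $h^2+K_0h^{K_0}+h\Lambda$. Each possible obstacle has probability at most $1-c$, and $1-u\ge e^{-u/c}$ for $0\le u\le1-c$. By Harris's inequality, there is no obstacle at $i$ with probability at least $\theta$, provided $K$ is large.

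If obstacles at $i\ne j$ share an edge, their bodies intersect. The union of the bodies is connected and has size at most $2k$. It is rigid over $W$, by (R1), (R2) and Lemma 9(b), and it has neighbours in both $Y^i$ and $Y^j$. So it is a link at $i$.

Hence, if fewer than $N_0$ indices have links and no index is free, some $N-N_0$ indices have pairwise disjoint obstacles. By the BK inequality and $\theta N\ge N^{3/4}$, this has probability at most
$$\binom N{N_0}(1-\theta)^{N-N_0}\le e^{\sqrt N\log N-\theta N/2}\le e^{-\theta N/8}.$$
Together with (4), this gives
$$\Pr(\text{no index is free})\le e^{-\theta N/8}+n^{-N^\delta}.\tag{5}$$

**Step 5: choosing the family.** List all families of $N$ pairwise nonconflicting candidates in a fixed order. For a family $\mathcal Y$, let $\mathcal E_{\mathcal Y}$ be the event that it is the first family whose planted edges are all present. Let $\mathcal B_{\mathcal Y}$ be the event that it has no free index.

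Condition on the planted edges of $\mathcal Y$ being present. In the remaining edges, $\mathcal E_{\mathcal Y}$ is decreasing, while $\mathcal B_{\mathcal Y}$ is increasing and its probability is unchanged. Harris's inequality gives
$$\Pr(\mathcal E_{\mathcal Y}\cap\mathcal B_{\mathcal Y})\le\Pr(\mathcal E_{\mathcal Y})\Pr(\mathcal B_{\mathcal Y}).$$
The events $\mathcal E_{\mathcal Y}$ are disjoint. Summing over $\mathcal Y$ and using (3) and (5) proves the proposition. ∎

## 6. Proof of Theorem 2

Fix $k$ and a safe extension with $h$ vertices. We may increase $k$, so assume $k\ge a$ in the rational case. Fix a placement of $A$ in $V$.

From the $h$-sets in (H2), discard the at most $hn^{1/4}$ that contain a vertex near $A$. Divide the rest among the cells. This gives $m=\Omega(n)$ slots per cell, with $\rho$ a positive constant. Take $\mathcal R=\emptyset$ and $\Lambda=0$, so $\theta$ is a positive constant. We have
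$$\Phi=\Omega\Big(\min_{I\ne\emptyset}n^{|I|-\alpha e(I)}(n^\alpha q)^{e(I)}\Big).$$
Put $N=\lfloor\min\{n^\delta,2^{-h-6}\Phi\}\rfloor$.

If $\alpha$ is irrational, (1) is strict for every nonempty $I$. So $N$ is at least a positive power of $n$, and Proposition 11 gives failure probability $\exp(-n^{\Omega(1)})$.

If $\alpha=a/b$, then $n^\alpha q\ge1$ eventually. A term with strict inequality in (1) is therefore at least $n^{1/b}$. If equality holds, $e(I)$ is a positive multiple of $b$, so the term is at least $n^aq^b$. Hence $N/\log n\to\infty$, and Proposition 11 gives failure probability $n^{-\omega(1)}$.

In both cases, take a union bound over the at most $n^h$ placements of $A$. Every extension axiom then fails with probability within the bound stated in Theorem 2. Proposition 7 and compactness extend that bound to every sentence of $T_\alpha$. ∎

## 7. Proof of Theorem 3

Assume the hypotheses of Theorem 3. Let $\mu(x,v,\bar c)$ be the expected number of fans with root tuple $(x,v,\bar c)$.

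**Lemma 12.** Uniformly in $x$ and $\bar c$, we have $\sum_v\mu(x,v,\bar c)=O\big(n(\log n)^{\beta b}\big)$.

*Proof.* Identify the roots $x,\bar c$ of the fan to $o$, keeping $v$ as a pendant vertex. In the resulting multigraph, any $j\ge2$ vertices span fewer than $(j-1)/\alpha$ edges. For sets omitting $v$, this follows from the proof of Lemma 9, since the last spoke is missing. Including $v$ adds one vertex and at most one edge.

Choose a rational $\sigma=f/g<1/\alpha$ such that any $j$ vertices span at most $\sigma(j-1)$ edges. Repeat each edge $g$ times and apply the forest theorem. This gives forests $F_1,\dots,F_f$, with each edge in exactly $g$ of them.

Put $\tilde p_e=p_e\,n^\alpha(\log n)^{-\beta}$. By (H3), $\max_u\sum_y\tilde p_{uy}^{\,\sigma}=O(n)$. For each placement of the fan,
$$\prod_e\tilde p_e=\prod_{i=1}^f\Big(\prod_{e\in F_i}\tilde p_e^{\,\sigma}\Big)^{1/f}\le\frac1f\sum_{i=1}^f\prod_{e\in F_i}\tilde p_e^{\,\sigma}.$$
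Sum over the positions of $v$ and the $a$ body vertices, removing leaves or isolated vertices of $F_i$ one at a time. Each contributes $O(n)$. So the required sum is
$$O\big(n^{a+1}\,n^{-\alpha b}(\log n)^{\beta b}\big)=O\big(n(\log n)^{\beta b}\big).\qquad∎$$

We use two first-order formulas.

- $\operatorname{Head}(w;x,z,\bar c)$ says that $w$ is the head of a fan with root tuple $(x,z,\bar c)$.
- $\operatorname{Rel}(x,y;z,\bar c)$ says that there is a fan with root tuple $(x,z,\bar c)$, body $U$ and head $w$, together with a fan with root tuple $(y,w,\bar c)$ whose body avoids $U\cup\{x,z\}$.

Put $s=\lfloor\log\log\log n\rfloor$.

**Lemma 13.** With probability tending to $1$, both of the following hold.

(i) For every $S\subseteq V$ with $|S|\le s$ and every $\Gamma\subseteq S^2$, some instance of $\operatorname{Rel}$ restricts to $\Gamma$ on $S^2$.

(ii) For every $1\le j\le s$, some instance of $\operatorname{Head}$ defines a set of exactly $j$ vertices.

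*Proof.* **The extensions.** For (i), fix $S$ and $\Gamma$. Choose a tuple $\bar c$ of distinct vertices outside $S$, and put $A=S\cup\bar c$. Form $B$ by adding a new vertex $z$ and the following fans, with new disjoint bodies:

- for each $x\in S$, a *first-level* fan with root tuple $(x,z,\bar c)$, body $P_x$ and head $w_x$;
- for each $(x,y)\in\Gamma$, a *second-level* fan with root tuple $(y,w_x,\bar c)$.

For (ii), take $S=\{x\}$, add $z$, and add $j$ first-level fans with root tuple $(x,z,\bar c)$. In both cases take singleton cells. We can take $h=O(s^2)$.

For nonempty $I\subseteq Y$,
$$|I|-\alpha e(I)=\mathbf 1_{z\in I}+\sum_P\big(|I\cap P|-\alpha e_P(I)\big),$$
where $P$ ranges over the bodies and $e_P(I)$ counts the edges of that fan inside $A\cup I$. By Lemma 8, every summand is nonnegative. A summand vanishes only if $I\cap P=\emptyset$ or the whole fan, including its roots, lies in $A\cup I$.

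If the total were zero, then $z\notin I$. So $I$ would miss all first-level bodies, and hence all second-level bodies, which is impossible. Therefore $|I|-\alpha e(I)\ge1/b$.

**Finding copies.** By Lemma 12 and Markov's inequality, at least $n/2$ vertices $v$ satisfy $\sum_{x\in S}\mu(x,v,\bar c)\le\Lambda$, where $\Lambda=O(s(\log n)^{\beta b})$. Discard those near $A$, and use the rest to give $m=\lfloor n/(4h)\rfloor$ slots to each cell. Take $k=a$ and $\rho=1$. Let $\mathcal R$ consist of all $(x,v,\bar c)$ with $x\in S$ and $v$ a slot vertex.

We have $\Phi\ge n^{1/b}(\log n)^{-O(h^2)}=n^{1/b-o(1)}$. Since $\beta b<1$, we also have $\theta=n^{-o(1)}$. Apply Proposition 11 with $N=\lfloor n^{\min\{\delta,1/(2b)\}}\rfloor$. Its failure probability is $\exp(-n^{\Omega(1)})$.

There are at most $(n+1)^s2^{s^2}+s$ cases. So with probability tending to $1$, each of these extensions has a copy satisfying (C1)–(C3). Fix such a copy, and call its fans *planted*.

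**There are no unwanted fans.** Consider any fan $\mathcal F$ in $G_n$ with body $U$ and root tuple $(x',v,\bar c)$, where $x'\in S$ and $v$ is $z$ or some $w_x$.

By (C3), $U$ meets $A\cup Y$. By Lemma 9(a) and (C2), $U\setminus(A\cup Y)$ has no neighbour in $Y$. By (C1), it follows that
$$\text{every edge of }\mathcal F\text{ that meets }Y\text{ is an edge of }B.\tag{6}$$

*Claim.* Suppose $U$ meets a planted body $P$. Suppose also that either $P$ is second-level, or $v=z$ and $U$ meets no second-level body. Then $\mathcal F$ has the same body, root tuple and head as the planted fan on $P$.

To prove the claim, consider the edges of $\mathcal F$ that meet $U\cap P$. By (6) they are edges of $B$. They belong to the planted fan on $P$: other edges of $B$ meet $P$ only when $P$ is first-level, and they lead to second-level bodies, which in that case $\mathcal F$ avoids. Their ends in $P$ lie in $U\cap P$, because no root of $\mathcal F$ lies in $P$.

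By Lemma 8 for the planted fan, there are at most $|U\cap P|/\alpha$ of these edges. By Lemma 8 for $\mathcal F$, there are more than that unless $U\subseteq P$. Hence $U=P$, and the two fans have the same $b$ edges and the same root set. This root set contains exactly one vertex of $S$ and one of $Y$, which determines the root tuple and the head. The claim is proved.

Suppose $v=z$. Then $U$ meets no second-level body, by the claim, since $z$ is not a root of a second-level fan. By (6), the spoke at $z$ ends in a first-level body. So $\mathcal F$ has the body and head of a planted fan with root tuple $(x',z,\bar c)$. This proves (ii).

For (i), suppose $\operatorname{Rel}(x,y;z,\bar c)$ holds with $x,y\in S$. By the preceding paragraph, its first fan has body $P_x$ and head $w_x$. The body of its second fan avoids $P_x\cup\{x,z\}\cup\bar c$. By (6), the spoke of the second fan at $w_x$ therefore ends in a second-level body. By the claim, some planted fan has root tuple $(y,w_x,\bar c)$, so $(x,y)\in\Gamma$. Conversely, the planted fans witness $\operatorname{Rel}$ for every pair in $\Gamma$. ∎

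It remains to write a sentence that detects the rough size of $n$. Let $\exp_2^{(i)}$ be the $i$-fold iterate of $u\mapsto2^u$. Put $\tau_1=0$ and $\tau_{j+1}=\exp_2^{(10)}(\tau_j)$.

Consider finite structures $(S,<,R,J)$, with $R$ binary and $J$ unary. Write $x\ll y$ if the family of sets $\{u<x:R(u,v)\}$, for $v<y$, contains the empty set and is closed under adjoining any one element below $x$. This is a first-order condition. If $x\ll y$ and $x$ has $i$ predecessors, then $y$ has at least $2^i$ predecessors.

Let $\chi$ say that $<$ is a linear order, $J$ is nonempty, and each element of $J$ other than the last is joined to the next by a chain of ten $\ll$-steps. A model of $\chi$ with $|J|=j$ has more than $\tau_j$ elements. There is such a model on $\{0,\dots,\tau_j\}$: take $J=\{\tau_1,\dots,\tau_j\}$, and let $R(u,v)$ mean that binary digit $u$ of $v$ is $1$.

A **code** is a tuple of parameters defining a model of $\chi$ in the graph. Its universe is given by an instance of $\operatorname{Head}$. The relations $<$ and $R$ are given by instances of $\operatorname{Rel}$, and $J$ by the diagonal of a further instance. Being a code is first-order. The *value* of a code is $|J|$.

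Let $\psi$ say that there is a code, with set $J$, such that:

- some instance of $\operatorname{Rel}$, restricted to $J^2$, is a fixed-point-free involution of $J$;
- for every code, with set $J'$, some instance of $\operatorname{Rel}$, restricted to $J'\times J$, is an injection from $J'$ to $J$.

Suppose $j$ is large,
$$\exp_2^{(5)}(\tau_j)\le n\le\tau_{j+1},\tag{7}$$
and the conclusions of Lemma 13 hold. Then $s\ge\max\{\tau_j+1,2j\}$, so there is a code of value $j$. No code has a larger value, because that would need more than $\tau_{j+1}$ vertices.

All the sets $J\cup J'$ therefore have size at most $s$, and every binary relation on them is given by an instance of $\operatorname{Rel}$. So $\psi$ holds exactly when the largest value of a code is even, that is, when $j$ is even.

By the assumption on consecutive sizes, the range (7) contains a size $n$ for every large $j$. Along these sizes, $\Pr(G_n\models\psi)$ tends to $1$ for even $j$ and to $0$ for odd $j$. This proves Theorem 3. ∎
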